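\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bS}[1]{\mathbf{\Sigma}^{0}_{#1}}
\newcommand{\bP}[1]{\mathbf{\Pi}^{0}_{#1}}
\newcommand{\bD}[1]{\mathbf{\Delta}^{0}_{#1}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\res}{{\restriction}}
\newcommand{\Icof}{I_{\mathrm{cof}}}

\begin{document}

\title{Covering Analytic Sets by Borel Sets of Bounded Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Solecki, an analytic set which is positive for a $\sigma$-ideal generated by closed sets has a positive $G_\delta$ subset. A problem of Miller, in its general form, asks whether a $\sigma$-ideal generated by $\bP{\xi}$ sets likewise admits positive $\bP{\xi+1}$ subsets. We give a negative answer in $ZFC$ for every $\xi\geq2$. A single ideal generated by $G_\delta$ sets defeats every bound on the rank, and has a positive analytic set with no positive Borel subset. We also show that the countable chain condition restores the theorem at all levels. For every ccc ideal generated by $\bP{\xi}$ sets, positive analytic sets have positive $\bP{\xi+2}$ subsets. For definable ccc ideals the proposed bound $\bP{\xi+1}$ holds, and follows from a higher level version of a structure theorem of Kechris and Solecki.
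\end{abstract}

\maketitle

\section{Introduction}

\subsection{Approximating Analytic Sets from Within}

The usual way of working with a large analytic set is to replace it by a simple large subset: a perfect set, a compact set of positive measure, a nonmeager $G_\delta$ set. Let $I$ be a $\sigma$-ideal on a Polish space. A set is \emph{$I$-positive} if it is not in $I$, and $I$ is \emph{$\bP{\xi}$-generated} if each of its members is covered by countably many $\bP{\xi}$ sets belonging to $I$. When $\xi=1$, a simple subset is always available:

\begin{thm}[Solecki \cite{solecki}]\label{solecki}
If $I$ is $\bP{1}$-generated, then every $I$-positive analytic set has an $I$-positive $\bP{2}$ subset.
\end{thm}

Nothing is assumed here about the family of generators except their Borel class. Miller \cite{miller-problems} asked whether the same is true one level higher, and the question makes sense at every level:

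\begin{problem}\label{miller}
Let $2\leq\xi<\omega_1$ and let $I$ be $\bP{\xi}$-generated. Does every $I$-positive analytic set have an $I$-positive $\bP{\xi+1}$ subset?
\end{problem}

The closest earlier work is that of M\'atrai \cite{matrai}. For a $\bP{\xi}$ set $P$ which is not $\bS{\xi}$, he constructed a $\bP{\xi}$-generated ideal that contains all $\bS{\xi}$ subsets of $P$ but not $P$. To our knowledge, the best previous answers to Problem \ref{miller} are also his: a negative one for $\xi=2$, and a negative one for $\xi\geq3$ under the continuum hypothesis. Our proofs do not depend on these results. We will settle the problem in $ZFC$ at all levels, together with its weaker forms, in which the subset is only required to have some bounded rank, or merely to be Borel.

\subsection{Ideals with the Countable Chain Condition}

A $\sigma$-ideal is \emph{ccc} if there is no uncountable family of pairwise disjoint positive Borel sets. At the first level these ideals are completely understood:

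\begin{thm}[Kechris, Solecki \cite{ks}]\label{ks}
If $I$ is ccc and $\bP{1}$-generated, then there are closed sets $F_n$ such that
\[
I=\{E\ :\ E\cap F_n\text{ is meager in }F_n\text{ for all }n\}.
\]
\end{thm}

By itself, the chain condition yields no simple subsets. Zapletal \cite[Question 7.2.7]{zapletal} asked whether, for a ccc ideal, every positive Borel set contains a positive closed set modulo the ideal, and Sabok \cite{sabok} gave a counterexample. The Borel hierarchy modulo a ccc ideal can even have length $\omega_1$, see \cite{miller-length}. It is therefore natural to impose both hypotheses:

\begin{problem}\label{cccproblem}
Does Problem \ref{miller} have a positive answer for ccc ideals? Is there at least some bound, depending only on $\xi$, on the rank of a positive subset?
\end{problem}

One of our results needs a definability assumption.

\begin{defn}
A $\sigma$-ideal $I$ on $X$ is \emph{$\mathbf{\Delta}^1_n$ on Borel} if $\{y:B_y\in I\}$ is $\mathbf{\Delta}^1_n$ for every Polish $Y$ and every Borel $B\subseteq Y\times X$. We call $I$ \emph{tame} if, for some $n\geq1$, it is $\mathbf{\Delta}^1_n$ on Borel and all $\mathbf{\Sigma}^1_n$ sets have the Baire property.
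\end{defn}

Taking $n=1$, we see that all Borel on Borel ideals are tame in $ZFC$. Under projective determinacy, so is every ideal whose set of Borel codes is projective.

\subsection{The results of this paper}

Section 2 collects the classical facts we need and proves a fusion lemma.

In Section 3 we obtain a bound on the rank. No definability is needed, and the ideal only has to be contained in a ccc ideal for which the given set is positive.

\begin{thm}\label{thmA}
Let $1\leq\xi<\omega_1$, let $I$ be $\bP{\xi}$-generated, and let $A$ be analytic. If $A\notin J$ for some ccc $\sigma$-ideal $J\supseteq I$, then $A$ has an $I$-positive $\bP{\xi+2}$ subset.
\end{thm}

In Section 4 we show that Problem \ref{miller} has a positive answer for tame ccc ideals. The reason is the following decomposition, which for $\xi=1$ is a consequence of Theorem \ref{ks}.

\begin{thm}\label{thmB}
Let $2\leq\xi<\omega_1$ and let $I$ be a tame, ccc, $\bP{\xi}$-generated $\sigma$-ideal on $X$.
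\begin{enumerate}
\item There are pairwise disjoint $\bP{\xi+1}$ sets $G_n$ with $X\setminus\bigcup_nG_n\in I$, such that every Borel subset of $G_n$ is equal modulo $I$ to a relatively $\bS{\xi}$ subset of $G_n$.
\item Every $I$-positive analytic set has an $I$-positive $\bP{\xi+1}$ subset.
\end{enumerate}
\end{thm}

We do not know whether tameness can be dropped, so for arbitrary ccc ideals a gap of one level remains. The gap does not affect the next corollary.

\begin{cor}\label{collapse}
The following are equivalent for a ccc $\sigma$-ideal $I$ generated by Borel sets.
\begin{enumerate}
\item $I$ is $\bP{\xi}$-generated for some $\xi<\omega_1$.
\item There is $\eta<\omega_1$ such that every Borel set is equal modulo $I$ to a $\bS{\eta}$ set.
\end{enumerate}
\end{cor}

Section 5 answers Problem \ref{miller} for general ideals. Write $\N=\omega^\omega$. Let $\Icof$ be the $\sigma$-ideal on $\N^\omega$ generated by the $G_\delta$ sets
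\[
Z_c=\{z\in\N^\omega\ :\ \forall n\ z_n\neq c\},\qquad c\in\N.
\]
A set is $\Icof$-positive exactly when it is cofinal, meaning that every countable subset of $\N$ is contained in the range of one of its members.

\begin{thm}\label{thmC}\leavevmode
\begin{enumerate}
\item There is an $\Icof$-positive analytic set all of whose coanalytic subsets are in $\Icof$.
\item For every $2\leq\eta<\omega_1$ there is an $\Icof$-positive $\bP{\eta}$ set all of whose $\bS{\eta}$ subsets are in $\Icof$.
\end{enumerate}
\end{thm}

Since $\Icof$ is $\bP{\xi}$-generated for every $\xi\geq2$, Problem \ref{miller} has a negative answer at each level. With $\eta=\xi+2$ the counterexample is as simple as possible, because a positive $\bS{\xi+2}$ set trivially has a positive $\bP{\xi+1}$ subset. Moreover, if the ideal may vary, any Borel set of sufficiently high rank can serve:

\begin{cor}\label{everyset}
Let $2\leq\eta<\omega_1$ and let $P$ be a Borel subset of a Polish space which is not $\bS{\eta}$. Then some $\bP{2}$-generated $\sigma$-ideal contains every $\bS{\eta}$ subset of $P$, but does not contain $P$.
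\end{cor}

\section{Preliminaries}

\subsection{Notation and classical facts}

We work in $ZFC$. The letter $X$ denotes a Polish space, and $\xi$ a nonzero countable ordinal. Borel classes, closures and limits refer to the given topology of $X$ unless another one is named. For $s\in\omega^{<\omega}$ we write $|s|$ for its length, $sm$ for its extension by $m$, and $[s]$ for the set of its extensions in $\N$.

A $\sigma$-ideal on $X$ is a nonempty family of subsets of $X$ closed under subsets and countable unions. We write $E\subseteq_IF$ for $E\setminus F\in I$, and $E=_IF$ for $E\triangle F\in I$. If $I$ is ccc, then there is no uncountable family of positive Borel sets with pairwise intersections in $I$, since $\aleph_1$ such sets could be made disjoint by removing from each the union of its predecessors.

\begin{fact}[{\cite[22.18]{kechris}}]\label{topology}
Given countably many $\bS{\xi}$ subsets of $X$, there is a finer Polish topology $\tau\subseteq\bS{\xi}$ in which they are all open.
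\end{fact}

The cited statement is for $\bD{\xi}$ sets. For $\xi\geq2$ every $\bS{\xi}$ set is a countable union of those, and for $\xi=1$ there is nothing to prove.

\begin{fact}[{\cite[13.1, 13.7, 15.1]{kechris}}]\label{borel}
Let $P\subseteq X$ be Borel.
\begin{enumerate}
\item There is a complete separable metric on $P$ whose topology refines the relative topology and has the same Borel sets.
\item There are a closed $F\subseteq\N$ and a continuous bijection $f:F\to P$. Such a map sends Borel sets to Borel sets.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[22.16]{kechris}}]\label{reduction}
If $\xi\geq2$ and the sets $O_n$ are $\bS{\xi}$, then there are pairwise disjoint $\bS{\xi}$ sets $O_n'\subseteq O_n$ with the same union.
\end{fact}

\begin{fact}[Talagrand \cite{talagrand}]\label{intervals}
Let $\mathcal{J}$ be a proper ideal on $\omega$ which contains the finite sets and has the Baire property. Then $\omega$ can be partitioned into finite intervals so that no member of $\mathcal{J}$ includes infinitely many of them.
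\end{fact}

\begin{fact}[Kond\^o, {\cite[36.14]{kechris}}]\label{kondo}
Every coanalytic subset of a product $Y\times Z$ of Polish spaces has a coanalytic subset which meets each of its nonempty vertical sections in exactly one point.
\end{fact}

\begin{fact}[Wadge; Louveau, Saint Raymond \cite{lsr}]\label{wadge}
Let $\eta\geq2$ and let $P$ be a Borel subset of a Polish space $Y$ which is not $\bS{\eta}$. Then every $\bP{\eta}$ subset of $2^\omega$ has the form $g^{-1}[P]$ for a continuous $g:2^\omega\to Y$.
\end{fact}

We also use the existence of $\N$-universal sets for the classes $\bS{\xi}$ and $\mathbf{\Pi}^1_1$.

\subsection{Dense subsets and fusion}

The class $\bS{\xi}$ is closed under finite intersections and countable unions. We will treat its members as if they were the open sets of a topology.

\begin{defn}
Fix $\xi$ and a $\sigma$-ideal $J$. A set $Q\subseteq P$ is \emph{$J$-dense in $P$} if for every $\bS{\xi}$ set $O$,
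\[
O\cap P\notin J\ \Longrightarrow\ O\cap Q\notin J.
\]
\end{defn}

The next lemma says that, after passing to dense subsets infinitely many times, one can still avoid countably many small $\bP{\xi}$ sets. The sets $P_s$ in it are arbitrary.

\begin{lem}\label{fusion}
Let $J$ be a $\sigma$-ideal on $X$, and let $\langle P_s:s\in\omega^{<\omega}\rangle$ satisfy:
\begin{enumerate}
\item $P_\emptyset\notin J$;
\item $\bigcup_mP_{sm}$ is a $J$-dense subset of $P_s$;
\item $P_s\subseteq D_s$, where $D_s$ is the intersection of a $\bS{\xi}$ set and a $\bP{\xi}$ set.
\end{enumerate}
Let $N_0,N_1,\dots$ be $\bP{\xi}$ sets in $J$. Then there are $y\in\N$ and points $x_n\in P_{y\res n}$ which converge to a point
\[
x\in\bigcap_nD_{y\res n}\setminus\bigcup_nN_n.
\]
\end{lem}

\begin{proof}
Write $D_s=O_s\cap K_s$ with $O_s\in\bS{\xi}$ and $K_s\in\bP{\xi}$. By Fact \ref{topology}, there is a finer Polish topology $\tau\subseteq\bS{\xi}$ in which all the $O_s$ are open and all the $K_s$ and $N_n$ are closed. Fix a complete metric for $\tau$.

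We choose $\tau$-open sets $V_n$ and sequences $s_n\in\omega^n$ with $V_n\cap P_{s_n}\notin J$, starting from $V_0=X$ and $s_0=\emptyset$. Given $V_n$ and $s_n$, the set
\[
W=(V_n\cap O_{s_n})\setminus N_n
\]
is $\tau$-open, and $W\cap P_{s_n}\notin J$. It is a countable union of $\tau$-open sets of diameter at most $2^{-n}$ whose $\tau$-closures are contained in $W$. Let $V_{n+1}$ be one of them with $V_{n+1}\cap P_{s_n}\notin J$. Since $V_{n+1}$ is $\bS{\xi}$, condition (2) gives an $m$ with $V_{n+1}\cap P_{s_nm}\notin J$. Put $s_{n+1}=s_nm$.

Let $y=\bigcup_ns_n$ and pick $x_n\in V_n\cap P_{s_n}$. These points converge in $\tau$, hence also in $X$, to a point $x$ that lies in the $\tau$-closure of every $V_{n+1}$. So $x\in O_{s_n}\setminus N_n$ for all $n$. For $k\geq n$ we have $x_k\in P_{s_n}\subseteq K_{s_n}$, and $K_{s_n}$ is $\tau$-closed. Hence $x\in K_{s_n}$ as well.
\end{proof}

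\section{Hulls and Positive Subsets of Bounded Rank}

An analytic set is the result of the Souslin operation. We will replace the sets in its scheme by hulls, as in Marczewski's proof that this operation preserves measurability (see \cite[29.13]{kechris}). Our hulls have prescribed rank, so they may be much larger than the sets they replace. We then keep only the points which find a branch by always taking the leftmost available step. This condition has low rank, and the fusion lemma shows that enough points satisfy it.

\begin{defn}
A \emph{$J$-hull} of $E\subseteq X$ is a $\bP{\xi}$ set $H\subseteq\overline{E}$ such that $E\subseteq_JH$ and, for every $\bS{\xi}$ set $O$,
\[
O\cap E\in J\ \Longrightarrow\ O\cap H\in J.
\]
\end{defn}

\begin{prop}\label{hulls}
If $J$ is ccc, then every set has a $J$-hull.
\end{prop}

\begin{proof}
Let $\mathcal{O}$ be the family of $\bS{\xi}$ sets $O$ with $O\cap E\in J$. It is closed under countable unions. Build an increasing sequence in $\mathcal{O}$ as follows. Let $O_0=X\setminus\overline{E}$, take unions at limit stages, and choose $O_{\alpha+1}\supseteq O_\alpha$ with $O_{\alpha+1}\setminus O_\alpha\notin J$ whenever possible. The successive differences are disjoint positive Borel sets, so the construction stops at some $\alpha<\omega_1$. Then $O\subseteq_JO_\alpha$ for every $O\in\mathcal{O}$, and $X\setminus O_\alpha$ is a $J$-hull of $E$.
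\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Fix a continuous $f:\N\to X$ with range $A$. Let $A_s$ be the image of $[s]$ under $f$, so that $A_s=\bigcup_mA_{sm}$, and let $H_s$ be a $J$-hull of $A_s$. Define
\[
O_\emptyset=X,\qquad O_{sm}=O_s\setminus\bigcup_{k<m}H_{sk},\qquad D_s=O_s\cap\bigcap_{t\subseteq s}H_t.
\]
Each $O_s$ is $\bS{\xi}$. So $D_s$ is the intersection of a $\bS{\xi}$ set and a $\bP{\xi}$ set, and
\[
B=\bigcap_n\ \bigcup_{|s|=n}D_s
\]
is $\bP{\xi+2}$.

We first check that $B\subseteq A$. The sets $D_{sm}$, for $m\in\omega$, are pairwise disjoint subsets of $D_s$. Thus for each $x\in B$ there is $y\in\N$ such that $x\in D_{y\res n}\subseteq\overline{A_{y\res n}}$ for all $n$. By continuity, $x=f(y)$.

To see that $B\notin I$, put $P_s=A_s\cap D_s$. For $t\subseteq s$ we have $A_s\subseteq A_t\subseteq_JH_t$, and therefore
\begin{equation}\label{modJ}
P_s=_JA_s\cap O_s.
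\end{equation}
In particular $P_\emptyset\notin J$. Clearly $P_{sm}\subseteq P_s$, and we claim that $\bigcup_mP_{sm}$ is $J$-dense in $P_s$.

Let $O$ be $\bS{\xi}$ with $O\cap P_s\notin J$, and let $W=O\cap O_s$. Since $W\cap A_s\notin J$, there is a least $m$ with $W\cap A_{sm}\notin J$. For $k<m$ we have $W\cap A_{sk}\in J$, and so $W\cap H_{sk}\in J$ by the definition of a hull. It follows that
\[
O\cap O_{sm}\cap A_{sm}=(W\cap A_{sm})\setminus\bigcup_{k<m}H_{sk}\notin J.
\]
By (\ref{modJ}), $O\cap P_{sm}\notin J$. This proves the claim.

Now let $N_0,N_1,\dots$ be $\bP{\xi}$ sets in $I$. They belong to $J$, so Lemma \ref{fusion} gives a point of $B$ outside all of them. Since $I$ is $\bP{\xi}$-generated, $B\notin I$.
\end{proof}

\begin{rem}
The chain condition was used only to obtain hulls. For $\xi=1$, hulls exist for every $\sigma$-ideal by the Lindel\"of property. In that case the argument recovers Theorem \ref{solecki}, with $\bP{3}$ in place of $\bP{2}$.
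\end{rem}

The theorem can be phrased without mentioning ideals. We use the standard ccc ideal associated with a name for a real, as in \cite[Section 5]{drucker}.

\begin{cor}\label{forcing}
Let $\mathcal{F}$ be any family of $\bP{\xi}$ sets and let $A$ be analytic. Suppose that some ccc forcing adds a point of $A$ which lies in no member of $\mathcal{F}$. Then $A$ has a $\bP{\xi+2}$ subset which cannot be covered by countably many members of $\mathcal{F}$.
\end{cor}

\begin{proof}
Let $\dot x$ be a name for the point. Let $J$ be generated by the Borel sets $N$ for which $\dot x\notin N$ is forced. Conditions which put $\dot x$ into disjoint Borel sets are incompatible, so $J$ is ccc. The inclusion of $A$ in a Borel set is a $\mathbf{\Pi}^1_1$ statement, and persists to the extension. Hence $A\notin J$. Apply Theorem \ref{thmA} to the $\sigma$-ideal $I\subseteq J$ generated by $\mathcal{F}$.
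\end{proof}

\section{The Structure of Tame ccc Ideals}

In this section $\xi\geq2$, the $\sigma$-ideal $I$ is fixed, and ``dense'' means $I$-dense.

\subsection{Regular sets}

\begin{defn}
A Borel set $P$ is \emph{regular} if for every Borel $E\subseteq P$ there is a $\bS{\xi}$ set $O$ with $E=_IO\cap P$.
\end{defn}

Borel subsets of regular sets are regular. The next lemma needs no assumption on $I$.

\begin{lem}\label{regular}
Every regular set $P$ has a $\bP{\xi+1}$ subset $G$ with $P\setminus G\in I$.
\end{lem}

\begin{proof}
Take $f:F\to P$ as in Fact \ref{borel}(2), and let $P_s$ be the image of $F\cap[s]$. For each $n$, the sets $P_s$ with $|s|=n$ form a Borel partition of $P$. Choose $\bS{\xi}$ sets $O_s$ with $O_s\cap P=_IP_s$. Apply Fact \ref{reduction} at each level $n$ to make the $O_s$ with $|s|=n$ pairwise disjoint. This only removes points lying in two of them, so we still have $O_s\cap P=_IP_s$. Put
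\[
W_s=\overline{P_s}\cap\bigcap_{t\subseteq s}O_t,\qquad G=\bigcap_n\ \bigcup_{|s|=n}W_s.
\]
As $\xi\geq2$, each $W_s$ is $\bS{\xi}$, so $G$ is $\bP{\xi+1}$. Since $P_s\subseteq_IW_s$ for all $s$, we have $P\subseteq_IG$.

If $x\in G$, then by disjointness there is $y\in\N$ with $x\in W_{y\res n}\subseteq\overline{P_{y\res n}}$ for all $n$. Every $[y\res n]$ then meets the closed set $F$. So $y\in F$, and $x=f(y)\in P$ by continuity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{collapse}]
Assume (1) and let $E$ be Borel. A maximal disjoint family of positive $\bP{\xi+2}$ subsets of $E$ is countable, so its union $S$ is $\bS{\xi+3}$. By maximality and Theorem \ref{thmA} with $J=I$, we have $E\setminus S\in I$.

Assume (2), where we may take $\eta\geq2$. Every Borel set is then regular for $\xi=\eta$. Let $N\in I$ be Borel, and apply Lemma \ref{regular} to $X\setminus N$. We find that $N$ is contained in a $\bS{\eta+1}$ member of $I$, which is a countable union of $\bP{\eta}$ members of $I$.
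\end{proof}

\subsection{Irresolvable sets}

It remains to find positive regular sets. We borrow the notion of resolvability from Hewitt \cite{hewitt}. The link between irresolvability and saturated ideals, which appears in Proposition \ref{findregular}, is familiar in general topology; see \cite{kst}.

\begin{defn}
A Borel set is \emph{resolvable} if it has two disjoint Borel subsets, both dense in it.
\end{defn}

\begin{prop}\label{irresolvable}
Let $I$ be ccc and $\bP{\xi}$-generated. Then every positive Borel set has a positive Borel subset, none of whose positive Borel subsets is resolvable.
\end{prop}

\begin{proof}
Suppose that the positive Borel set $P$ is a counterexample. We first note that every Borel $Q\subseteq P$ is resolvable. Take a maximal disjoint family of positive resolvable subsets of $Q$. It is countable, and by our assumption it covers $Q$ modulo $I$. Choose two disjoint dense Borel subsets of each member. The union of the first ones and the union of the second ones are disjoint and dense in $Q$.

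We define Borel sets $P_{u,s}\subseteq P$, possibly empty, for $u\in2^n$ and $s\in\omega^n$. Each is given a complete metric $d_{u,s}$ as in Fact \ref{borel}(1). Let $P_{\emptyset,\emptyset}=P$. Given $P_{u,s}$ at level $n$, choose disjoint dense Borel subsets $Q^0,Q^1$ of it. Partition $Q^i$ into Borel sets $P_{ui,sm}$, for $m\in\omega$, which have diameter at most $2^{-n}$ in each of the metrics $d_{u\res k,s\res k}$ with $k\leq n$. This is possible because these finitely many metrics are separable.

The sets at each level are pairwise disjoint. Hence so are the Borel sets
\[
B_v=\bigcap_n\ \bigcup_{|s|=n}P_{v\res n,s},\qquad v\in2^\omega.
\]
We show that they are all positive, which contradicts the chain condition.

Fix $v$, and let $N_0,N_1,\dots$ be $\bP{\xi}$ sets in $I$. Apply Lemma \ref{fusion} with $J=I$, $P_s=P_{v\res|s|,s}$ and $D_s=X$. We get $y\in\N$ and points $x_n\in P_{v\res n,y\res n}$ converging to some $x\notin\bigcup_nN_n$. For each $k$, the sequence $\langle x_n:n\geq k\rangle$ is Cauchy for $d_{v\res k,y\res k}$. It therefore has a limit in $P_{v\res k,y\res k}$ for that metric, and this limit must be $x$. So $x\in B_v$. As $I$ is $\bP{\xi}$-generated, $B_v\notin I$.
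\end{proof}

\begin{prop}\label{findregular}
Let $I$ be ccc and tame. Let $P$ be a positive Borel set with no positive resolvable subset. Then $P$ has a positive regular subset.
\end{prop}

\begin{proof}
Call a Borel set $Q\subseteq P$ \emph{hollow} if $P\setminus Q$ is dense in $P$. Equivalently, every $\bS{\xi}$ set $O$ with $O\cap P\subseteq_IQ$ satisfies $O\cap P\in I$. Borel subsets of hollow sets are hollow.

The union of two hollow sets $Q,Q'$ is hollow too. Otherwise there is a $\bS{\xi}$ set $O$ such that $S=O\cap P$ is positive and $S\subseteq_IQ\cup Q'$. Both $S\setminus Q$ and $S\setminus Q'$ are dense in $S$, and their intersection is in $I$. After removing this intersection they show that $S$ is resolvable, a contradiction.

Take a maximal disjoint family of positive hollow sets. List it as $\langle Q_m:m\in\omega\rangle$, adding empty sets if it is finite, and let $R=P\setminus\bigcup_mQ_m$. We show that $R$ is regular and positive.

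\emph{$R$ is regular.} Let $E\subseteq R$ be Borel, and let $H$ be an $I$-hull of $P\setminus E$. Suppose that $O$ is $\bS{\xi}$ and $O\cap P\subseteq_IE\cap H$. Then $O\cap(P\setminus E)\in I$, so $O\cap H\in I$, and hence $O\cap P\in I$. Thus $E\cap H$ is hollow. It is disjoint from all the $Q_m$, so by maximality it is in $I$. Together with $P\setminus E\subseteq_IH$, this gives $E=_IR\setminus H$.

\emph{$R$ is positive.} Suppose that $R\in I$. For $a\subseteq\omega$ put $Q(a)=\bigcup_{m\in a}Q_m$, and let
\[
\mathcal{J}=\{a\subseteq\omega\ :\ Q(a)\text{ is hollow}\}.
\]
This is an ideal containing the finite sets. It is proper, since $P\subseteq_IQ(\omega)$ and $P\notin I$. If $U\subseteq\N\times X$ is a universal $\bS{\xi}$ set, then
\[
a\notin\mathcal{J}\iff\exists c\ \bigl(U_c\cap P\notin I\ \text{ and }\ (U_c\cap P)\setminus Q(a)\in I\bigr).
\]
For $n$ as in the definition of tameness, the right side is $\mathbf{\Sigma}^1_n$. So $\mathcal{J}$ has the Baire property.

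Let $\langle L_k:k\in\omega\rangle$ be the intervals given by Fact \ref{intervals}. Choose almost disjoint infinite sets $b_\alpha\subseteq\omega$ for $\alpha<\omega_1$, and let $a_\alpha=\bigcup_{k\in b_\alpha}L_k$. Then $a_\alpha\notin\mathcal{J}$, so there is a $\bS{\xi}$ set $O_\alpha$ with
\[
O_\alpha\cap P\notin I,\qquad O_\alpha\cap P\subseteq_IQ(a_\alpha).
\]
For $\alpha\neq\beta$ we have $O_\alpha\cap O_\beta\cap P\subseteq_IQ(a_\alpha\cap a_\beta)$. The last set is hollow, because $a_\alpha\cap a_\beta$ is finite. Hence $O_\alpha\cap O_\beta\cap P\in I$. The sets $O_\alpha\cap P$ contradict the chain condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Propositions \ref{irresolvable} and \ref{findregular} and Lemma \ref{regular}, every positive Borel set has a positive regular $\bP{\xi+1}$ subset. A maximal disjoint family of such sets is countable and covers $X$ modulo $I$, which proves (1). A positive analytic set has a positive Borel subset by Theorem \ref{thmA}, so (2) follows as well.
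\end{proof}

\section{Counterexamples without the Chain Condition}

Let $X=\N^\omega$. We write a point $z\in X$ as a pair $(t,s)$, where $t=z_0$ and $s_n=z_{n+1}$. Both counterexamples are diagonal constructions, in which $t$ is used to escape the sets whose codes are listed in $s$.

For a class $\Gamma$, either $\mathbf{\Pi}^1_1$ or $\bS{\eta}$, fix a universal $\Gamma$ set $U\subseteq\N\times X$. We arrange that the section $U_c$ does not depend on $c(0)$, so that every $\Gamma$ set has at least two codes.

\begin{lem}\label{criterion}
Suppose that $A\subseteq X$ satisfies:
\begin{enumerate}
\item[(a)] for every $s$ there is $t$ with $(t,s)\in A$;
\item[(b)] if $U_c\subseteq A$ and $(t,s)\in U_c$, then $s_n\neq c$ for all $n$.
\end{enumerate}
Then $A\notin\Icof$, and every $\Gamma$ subset of $A$ is contained in $Z_c\cup Z_{c'}$ for some $c,c'$.
\end{lem}

\begin{proof}
By (a), $A$ is cofinal. Let $U_c=U_{c'}\subseteq A$ with $c\neq c'$, and let $z\in U_c$. By (b), neither $c$ nor $c'$ is among $z_1,z_2,\dots$. They cannot both equal $z_0$, so $z\in Z_c\cup Z_{c'}$.
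\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
(1) Let $\Gamma=\mathbf{\Pi}^1_1$. By Fact \ref{kondo} there is a coanalytic $U^*\subseteq U$ with the following property: if $(c,t,s)\in U$ for some $t$, then $(c,t,s)\in U^*$ for exactly one $t$. Put
\[
A=\{(t,s)\ :\ \forall n\ (s_n,t,s)\notin U^*\}.
\]
This set is analytic. For each $s$ only countably many $t$ are excluded, so (a) holds.

For (b), suppose that $(t,s)\in U_c$ and $s_n=c$. Take $t^*$ with $(c,t^*,s)\in U^*$. Then $(t^*,s)\in U_c\setminus A$, so $U_c\not\subseteq A$. Lemma \ref{criterion} now applies.

\smallskip
(2) Let $\Gamma=\bS{\eta}$. Using a homeomorphism of $\N$ with $2^\omega\times\N^\omega$, we regard $t$ as a pair $(e,u)$, with $e\in2^\omega$ and $u=\langle u_n:n\in\omega\rangle\in\N^\omega$. The bits of $e$ specify which of the listed sets are to be avoided:
\[
A^0=\{(t,s)\ :\ \forall n\ (e(n)=1\Rightarrow(t,s)\notin U_{s_n})\}.
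\]
This set is $\bP{\eta}$. Call a pair $(c,s)$ \emph{bad} if $(t',s)\in U_c\setminus A^0$ for some $t'$. The bad pairs form an analytic set. So there is a closed $F\subseteq\N\times\N^\omega\times\N$ such that $(c,s)$ is bad if and only if $(c,s,w)\in F$ for some $w$. We allow a listed set to be ignored only when a witness of badness is supplied:
\[
A_\eta=\{(t,s)\in A^0\ :\ \forall n\ (e(n)=0\Rightarrow(s_n,s,u_n)\in F)\}.
\]
The added condition is closed, so $A_\eta$ is $\bP{\eta}$.

To prove (a), fix $s$. If $(s_n,s)$ is bad, let $e(n)=0$ and choose $u_n$ with $(s_n,s,u_n)\in F$. Otherwise let $e(n)=1$ and choose $u_n$ arbitrarily. Put $t=(e,u)$. We only have to check that $(t,s)\in A^0$. If not, then $(t,s)\in U_{s_n}$ for some $n$ with $e(n)=1$. But then $t$ itself shows that $(s_n,s)$ is bad, contrary to the choice of $e(n)$.

To prove (b), suppose that $U_c\subseteq A_\eta$, $(t,s)\in U_c$ and $s_n=c$. Since $U_c\subseteq A^0$, the pair $(c,s)$ is not bad. As $(t,s)\in A_\eta$, it follows that $e(n)=1$. As $(t,s)\in A^0$, it then follows that $(t,s)\notin U_c$, a contradiction. Again Lemma \ref{criterion} applies.
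\end{proof}

\begin{proof}[Proof of Corollary \ref{everyset}]
Let $Y$ be the Polish space containing $P$. Identify $\N$ with a $G_\delta$ subset of $2^\omega$. Then $X$ is a $G_\delta$ subset of the Cantor space $K=(2^\omega)^\omega$, and the set $A_\eta$ constructed above is $\bP{\eta}$ in $K$. By Fact \ref{wadge}, there is a continuous $g:K\to Y$ with $g^{-1}[P]=A_\eta$.

For $c,c'\in\N$, let $C_{c,c'}$ be the set of those $z\in K$ which have both $c$ and $c'$ among their terms. It is $\sigma$-compact, so $Y\setminus g[C_{c,c'}]$ is $G_\delta$. Let $I$ be the $\sigma$-ideal generated by all these $G_\delta$ sets.

Given countably many pairs $(c,c')$, some $z\in A_\eta$ lies in all the corresponding sets $C_{c,c'}$, because $A_\eta$ is cofinal. The point $g(z)\in P$ avoids all the corresponding generators. Hence $P\notin I$.

If $B\subseteq P$ is $\bS{\eta}$, then $g^{-1}[B]$ is a $\bS{\eta}$ subset of $A_\eta$. By Lemma \ref{criterion} it is disjoint from some $C_{c,c'}$. Then $B$ is disjoint from $g[C_{c,c'}]$, and so $B\in I$.
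\end{proof}

We close with two questions. The first is the part of Problem \ref{cccproblem} that our results leave open. Tameness was used only to give the Baire property to the ideal $\mathcal{J}$ in Proposition \ref{findregular}.

\begin{problem}
Does Theorem \ref{thmB}(2) hold for all ccc $\bP{\xi}$-generated ideals?
\end{problem}

A point which avoids all ground model generators of $\Icof$ enumerates the ground model reals. So there is much room between our counterexamples and Corollary \ref{forcing}.

\begin{problem}
Does Corollary \ref{forcing} hold for proper forcing, possibly with a larger bound depending only on $\xi$?
\end{problem}

\end{document}
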